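\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,titlesec}
\titleformat{\section}{\normalfont\scshape\large\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\S\thesubsection.}{1ex}{}[.\quad]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\UU}{\mathbb U}
\newcommand{\JJ}{\mathbb J}
\newcommand{\NB}{\mathbb{NB}}
\newcommand{\ENB}{\widetilde{\mathbb{NB}}}
\newcommand{\B}{\mathbb B_N}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\id}{\operatorname{id}}

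\title{One module for the three incarnations of the nil-blob algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lobos, Plaza and Ryom-Hansen identified the nil-blob algebra with an algebra of marked diagrams, with an algebra of endomorphisms in type $\tilde A_1$ Soergel calculus, and with an idempotent truncation of the blob algebra. We give a short and uniform proof of their theorems. Each algebra acts on a polynomial ring modulo the squares of the variables, and a comparison of dimensions then yields both the generators and the relations.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Libedinsky and Plaza \cite{LP} conjectured that certain idempotent truncations of generalized blob algebras, which are quotients of KLR algebras, are endomorphism algebras in the Soergel calculus of Elias and Williamson \cite{EW}. Espinoza and Plaza \cite{EP} studied the case of type $\tilde A_1$, and Bowman, Cox and Hazi \cite{BCH} proved the conjecture in general.

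Such an isomorphism does not provide a presentation of either side. In type $\tilde A_1$ a very simple presentation was found by Lobos, Plaza and Ryom-Hansen \cite{LPR}, who called the resulting algebra the nil-blob algebra. Hern\'andez Caro and Ryom-Hansen \cite{HR} later lifted the Soergel half of this result to a two-parameter deformation. They also record that the nil-blob algebra is the dotted Temperley--Lieb algebra of \cite{Ru,HRW}.

The proof in \cite{LPR} treats each algebra separately. It checks the relations, and then rewrites every element of a diagram basis in terms of the proposed generators. This rewriting takes three different long calculations, and on the KLR side the relations rest on further calculations from \cite{LP} and \cite{EP}. The purpose of this paper is to show that both steps can be avoided.

\subsection{Algebras}
Let $\F$ be a field of characteristic different from $2$. The \emph{nil-blob algebra} $\NB_n$ has generators $\UU_0,\dots,\UU_{n-1}$ and relations
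\begin{align}
\UU_i^2&=-2\UU_i &&\text{if } i>0,\label{r1}\\
\UU_i\UU_j\UU_i&=\UU_i &&\text{if } |i-j|=1 \text{ and } i,j>0,\label{r2}\\
\UU_i\UU_j&=\UU_j\UU_i &&\text{if } |i-j|>1,\label{r3}\\
\UU_1\UU_0\UU_1&=0,\qquad \UU_0^2=0.\label{r4}
\end{align}
The \emph{extended nil-blob algebra} $\ENB_n$ has one more generator $\JJ$, which is central and has square zero. We allow $n=0$, in which case $\NB_0=\F$ and statements about $\UU_0$ are to be ignored.

We prove the two main theorems of \cite{LPR}, with the same generators as there. The algebras in them are defined in sections 2, 3 and 4.

\begin{theorem}\label{main1}
Each of the following algebras is isomorphic to $\NB_n$.
\begin{description}
\item[a)] The diagram algebra $\NB_n^{diag}$.
\item[b)] The subalgebra $A_w$ of $\End_{\mathcal D}(\underline w)$, for $\underline w$ a reduced expression of length $n+1$ in type $\tilde A_1$.
\item[c)] The truncated blob algebra $\B(\bl)$, for a singular weight $\bl$ on the $(n+1)$st wall from the origin.
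\end{description}
\end{theorem}

\begin{theorem}\label{main2}
Each of the following algebras is isomorphic to $\ENB_n$.
\begin{description}
\item[a)] The algebra $\tilde A_w=\End_{\mathcal D}(\underline w)$, for $\underline w$ as above.
\item[b)] The algebra $\B(\bl)$, for a regular weight $\bl$ separated from the origin by $n+1$ walls.
\end{description}
\end{theorem}

Here is the idea. Put
\[
M_n:=\F[Y_1,\dots,Y_n]/(Y_1^2,\dots,Y_n^2),
\]
and let $\sigma_i$ be the automorphism interchanging $Y_i$ and $Y_{i+1}$. The operators $Y_1,\sigma_1-1,\dots,\sigma_{n-1}-1$ generate a copy of $\NB_n$, of dimension $\binom{2n}{n}$. So an algebra of dimension at most $\binom{2n}{n}$ that acts on $M_n$ and produces these operators must be $\NB_n$. No relation has to be checked in it, and no basis element has to be rewritten. On the Soergel side the required module comes from the Bott--Samelson bimodule. On the KLR side we obtain it by evaluating the polynomial representation at the vertices of a cube.

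We use four results from the literature, all stated below. Two provide actions: the functor from Soergel diagrams to bimodules, and the polynomial representation of the KLR algebra. The other two, double leaves and the cellular basis of the blob algebra, serve only to bound dimensions; they are also the starting point of \cite{LPR}. From \cite{LPR} itself we take only definitions and the choice of generators.

Several ingredients have precedents. The module $M_n$ is the polynomial representation of the dotted Temperley--Lieb category, which Hogancamp, Rose and Wedrich \cite{HRW} show to be faithful in characteristic zero. Martin \cite{Ma} gave a faithful tensor space representation of the blob algebra. Our spanning argument is Jones's \cite{J}, and our independence argument uses the familiar action of nil Temperley--Lieb algebras on particle configurations, as in \cite{G}. The evaluation in section 5 is a simple relative of the deformed seminormal forms of \cite{HM,EM}. Crossings of blocks of $e$ strands were studied in \cite{KMR} and, for the blob algebra, in \cite{LP}. The contribution of this paper is to realize $M_n$ on the Soergel and KLR sides and to deduce the presentations from it.

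\subsection{Structure of the paper}
In section 2 we prove that $M_n$ is a faithful $\NB_n$-module, derive our isomorphism criterion, and apply it to the diagram algebra. In section 3 we apply it to Soergel calculus. Section 4 recalls the blob algebra and computes the dimension of its truncations. In section 5 we construct the module for these truncations, treating singular and regular weights together.

\section{The nil-blob algebra}

The monomials $Y_S:=\prod_{i\in S}Y_i$, for $S\subseteq\{1,\dots,n\}$, form a basis of $M_n$.

\begin{lemma}
The algebra $\NB_n$ acts on $M_n$, with $\UU_0$ acting as multiplication by $Y_1$ and $\UU_i$ as $\sigma_i-1$ for $i>0$.
\end{lemma}
\begin{proof}
The relations \eqref{r1}, \eqref{r3} and $\UU_0^2=0$ are clear. The difference of the two sides of \eqref{r2} is, up to sign, the antisymmetrizer in three variables. It kills each $Y_S$, because two of the three exponents agree. Finally, the image of $Y_1(\sigma_1-1)$ consists of multiples of $Y_1Y_2$, and these are fixed by $\sigma_1$.
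\end{proof}

A \emph{run} is a word $\UU_{ij}:=\UU_i\UU_{i-1}\cdots\UU_j$ with $0\le j\le i<n$. A \emph{normal word} is a product, possibly empty,
\begin{equation}\label{normal}
x=\UU_{i_1j_1}\cdots\UU_{i_kj_k},\qquad\text{where } i_r<i_{r+1}, \text{ and } j_r<j_{r+1}\text{ unless } j_r=0 .
\end{equation}
It is determined by the sets $I(x):=\{i_1+1,\dots,i_k+1\}$ and $J(x):=\{j_1,\dots,j_k\}\setminus\{0\}$.

\begin{lemma}\label{span}
The normal words span $\NB_n$, and there are $\binom{2n}{n}$ of them.
\end{lemma}
\begin{proof}
Call a word reducible if the commutations \eqref{r3} can produce in it a factor $\UU_i^2$, or a factor $\UU_i\UU_{i\pm1}\UU_i$ with $i>0$. Such a word is a multiple of a shorter one, so the irreducible words span.

Take an irreducible word that is lexicographically least in its commutation class. Adjacent letters $\UU_a\UU_b$ in it satisfy $b=a-1$ or $b>a$. So it is a product of runs in which consecutive runs $\UU_{ij}\UU_{i'j'}$ satisfy $i'>j$. If $i'\le i$, moving $\UU_{i'}$ to the left produces $\UU_{i'}\UU_{i'-1}\UU_{i'}$. If $j'\le j$ and $j>0$, moving $\UU_j$ to the right produces $\UU_j\UU_{j+1}\UU_j$. Both are excluded, so the word is normal.

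Two subsets $I,J$ of $\{1,\dots,n\}$ come from a normal word exactly when, for each $r\le|J|$, the $r$th largest element of $I$ exists and exceeds that of $J$. Equivalently,
\begin{equation}\label{ballot}
|J\cap[p,n]|\le|I\cap[p+1,n]|\qquad\text{for } 1\le p\le n.
\end{equation}
Encode an arbitrary pair $(I,J)$ by a walk on $\mathbb Z$ from $0$, with two steps for each of $p=n,\dots,1$. The first step goes down if $p\in J$ and up otherwise. The second goes up if $p\in I$ and down otherwise. The height after the first of these steps is $1+2|I\cap[p+1,n]|-2|J\cap[p,n]|$, so \eqref{ballot} says that the walk is never negative. By the reflection principle, the number of such walks is
$\sum_{k\ge0}\bigl(\binom{2n}{n+k}-\binom{2n}{n+k+1}\bigr)=\binom{2n}{n}$.
\end{proof}

\begin{theorem}\label{faithful}
The normal words act on $M_n$ by linearly independent operators. Hence $M_n$ is faithful and $\dim\NB_n=\binom{2n}{n}$.
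\end{theorem}
\begin{proof}
Give $Y_S$ the weight $\sum_{i\in S}i$. Then $\UU_i$ raises weights by at most one; let $\bar\UU_i$ be its component that raises them by exactly one. Think of $S$ as a set of sites occupied by particles. Then $\bar\UU_0$ creates a particle at site $1$, and for $i>0$ the operator $\bar\UU_i$ moves a particle from $i$ to $i+1$. When this is impossible the result is zero.

For a word $x$, let $\bar x$ be the corresponding product of the $\bar\UU_i$. The run $\UU_{ij}$ gives an operator that moves a particle from $j$ to $i+1$ through empty sites, creating the particle if $j=0$. Applying the runs of \eqref{normal} from right to left, we find
\begin{equation}\label{tri}
\bar x\,Y_{J(x)}=Y_{I(x)},\qquad\qquad \bar x\,Y_S=0\quad\text{unless } J(x)\subseteq S.
\end{equation}
For the second formula, note that if $j_r>0$ then the $r$th run needs a particle at $j_r$, while the runs applied before it only fill sites beyond $i_r+1$.

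Suppose that a non-trivial combination $\sum a_xx$ of normal words acts as zero. Let $L$ be the greatest length of a word with $a_x\ne0$. The component that raises weights by $L$ is $\sum a_x\bar x$, summed over the words of length $L$, and it must vanish. Choose $J$ minimal among the sets $J(x)$ of the words with non-zero coefficient in this sum, and apply the sum to $Y_J$. By \eqref{tri} we get $\sum_{J(x)=J}a_xY_{I(x)}=0$. The sets $I(x)$ occurring here are distinct, so this is a contradiction.
\end{proof}

We let $\ENB_n$ act on $M_{n+1}=M_n\oplus Y_{n+1}M_n$ by the same formulas, with $\JJ$ acting as $Y_{n+1}$. Every element of $\ENB_n$ has the form $a+b\JJ$ with $a,b\in\NB_n$, and
\begin{equation}\label{ext}
(a+b\JJ)f=af+Y_{n+1}\,bf\qquad\text{for } f\in M_n.
\end{equation}
So this action is faithful too, and $\dim\ENB_n=2\binom{2n}{n}$. Moreover, $\NB_n$ consists exactly of those elements of $\ENB_n$ that preserve $M_n$.

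The following criterion proves all five isomorphisms.

\begin{corollary}\label{crit}
Let $A$ be an $\F$-algebra.
\begin{description}
\item[a)] Suppose that $\dim A\le\binom{2n}{n}$, that $A$ acts on $M_n$, and that $U_0,U_1,\dots,U_{n-1}\in A$ act as $Y_1,\sigma_1-1,\dots,\sigma_{n-1}-1$. Then $\UU_i\mapsto U_i$ defines an isomorphism $\NB_n\cong A$.
\item[b)] Suppose that $\dim A\le2\binom{2n}{n}$, that $A$ acts on $M_{n+1}$, that $U_0,\dots,U_{n-1}\in A$ act by the same formulas, and that $J\in A$ acts as $Y_{n+1}$. Then $\UU_i\mapsto U_i$, $\JJ\mapsto J$ defines an isomorphism $\ENB_n\cong A$.
\end{description}
In both cases the isomorphism intertwines the two actions.
\end{corollary}
\begin{proof}
In a), the image of $A$ in $\End_\F(M_n)$ contains the faithful image of $\NB_n$, whose dimension is at least $\dim A$. So the two images coincide and $A$ acts faithfully. The proof of b) is the same.
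\end{proof}

A \emph{blob diagram} \cite{MS} is a Temperley--Lieb diagram with $n$ top and $n$ bottom points, in which each arc exposed to the left side may carry one mark. These diagrams form a basis of $\NB_n^{diag}$. A product is computed by stacking the first factor on the second. An unmarked loop is replaced by the scalar $-2$, and the product is zero if it contains a marked loop or an arc with two marks. Let $U_0$ be the identity diagram with its first strand marked. For $i>0$, let $U_i$ be the usual diagram with a cap and a cup at positions $i,i+1$.

\begin{theorem}\label{diag}
The assignment $\UU_i\mapsto U_i$ defines an isomorphism $\NB_n\cong\NB_n^{diag}$.
\end{theorem}
\begin{proof}
Go clockwise through the boundary points of a blob diagram, starting at the top left. Step up at the first end of each arc and down at the second. This gives a Dyck path, whose excursions from level $0$ correspond to the exposed arcs. Reflecting the excursions of the marked arcs gives a bijection with all walks of $2n$ steps from $0$ to $0$. Hence $\dim\NB_n^{diag}=\binom{2n}{n}$.

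Write $M_n=V^{\otimes n}$ with $V=\F[Y]/(Y^2)$, and read diagrams upwards. Let a cup insert $1\otimes Y-Y\otimes1$. Let a cap send $Y\otimes1$ to $1$, send $1\otimes Y$ to $-1$, and kill $1\otimes1$ and $Y\otimes Y$. Let a mark on the $p$th strand from the left, counted at the height of the mark, act as $(-1)^{p-1}Y$ on the $p$th factor.

The two zigzag identities hold. The operators $Y\otimes1$ and $-1\otimes Y$ agree after a cup and before a cap, so marks slide along arcs. Moving a mark past the height of another cup or cap does not change the parity of $p$. Hence the operator of a diagram is invariant under isotopy. An unmarked loop gives $-2$, while a marked loop and a double mark give $0$. So $\NB_n^{diag}$ acts on $M_n$. Here $U_0$ acts as $Y_1$ and $U_i$ as $\sigma_i-1$, and Corollary \ref{crit} a) applies.
\end{proof}

\section{Soergel calculus for $\tilde A_1$}

Let $W=\langle s,t\mid s^2=t^2=1\rangle$. Each element of $W$ has a unique reduced expression, with which we identify it. As in \cite{LPR}, let $R=\F[\alpha]$ with $\alpha_s=\alpha$ and $\alpha_t=-\alpha$, where $s$ and $t$ both act by $\alpha\mapsto-\alpha$. Thus $R^s=R^t=\F[\alpha^2]$. For $u\in\{s,t\}$ put $\partial_u(f)=(f-uf)/\alpha_u$.

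The diagrams of the Elias--Williamson category are built from dots, trivalent vertices, and elements of $R$ placed in regions. We write $\mathcal D$ for the quotient of this category in which a diagram with $\alpha$ in its leftmost region is zero. Fix a reduced expression $\underline w=u_1\cdots u_{n+1}$, and put $\tilde A_w:=\End_{\mathcal D}(\underline w)$. We need two facts from \cite{EW}; see also \cite{E} for the dihedral case.

\medskip
The first fact is the monoidal functor to $R$-bimodules \cite[\S5]{EW}. It sends $u$ to $R\otimes_{R^u}R$, and a polynomial in a region to multiplication by it. It sends the two dots, the merge and the split of colour $u$ to the maps
\begin{equation}\label{functor}
\begin{aligned}
f\otimes g&\mapsto fg, &\qquad 1&\mapsto\tfrac12(\alpha_u\otimes1+1\otimes\alpha_u),\\
f\otimes g\otimes h&\mapsto f\partial_u(g)\otimes h, &\qquad f\otimes g&\mapsto f\otimes1\otimes g.
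\end{aligned}
\end{equation}
In particular, $\tilde A_w$ acts on $\F\otimes_RB_w$, where $B_w=R\otimes_{R^{u_1}}R\otimes\cdots\otimes_{R^{u_{n+1}}}R$. Number the tensor factors of $B_w$ from $0$ to $n+1$, and let $Y_k$ be $\alpha_{u_k}/2$ placed in the $k$th factor. Since $\alpha^2$ passes through every tensor sign, and $\alpha$ is zero in the leftmost factor, we have
\[
\F\otimes_RB_w=M_{n+1}.
\]

The second fact concerns double leaves. A \emph{subexpression} of $\underline w$ is a sequence $v_0=1,v_1,\dots,v_{n+1}$ with $v_k\in\{v_{k-1},v_{k-1}u_k\}$. Its \emph{light leaf} $\underline w\to v_{n+1}$ is built from the empty diagram in $n+1$ steps. At step $k$ we do the following, in this order.
\begin{itemize}
\item Add a vertical strand of colour $u_k$ on the right.
\item If $v_{k-1}u_k<v_{k-1}$, merge the last two strands at the top.
\item If $v_ku_k>v_k$, end the last strand with a dot.
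\end{itemize}
A \emph{double leaf through $v$} is a light leaf $\underline w\to v$ followed by a second such leaf turned upside down. By \cite[\S6]{EW}, the double leaves span $\tilde A_w$ over $\F$.

\begin{definition}
Let $A_w$ be the span of the double leaves through those $v$ for which $vu_{n+1}<v$.
\end{definition}

These are the double leaves whose two halves have no dot at the last step. In the language of \cite{LPR}, their last birdcagecage is hanging, that is, their zone C is empty.

\begin{lemma}\label{leaves}
There are $2\binom{2n}{n}$ double leaves, and half of them occur in the definition of $A_w$.
\end{lemma}
\begin{proof}
View each $v\in W$ as an edge joining the cosets $v\langle s\rangle$ and $v\langle t\rangle$. The resulting graph is an infinite line. The two choices for $v_k$ are the two edges at the vertex $v_{k-1}\langle u_k\rangle$, and $v_k\langle u_{k+1}\rangle$ is the other end of the chosen edge. So a subexpression is a walk of $n$ steps from $\langle u_1\rangle$, together with an element $v_{n+1}$ of the coset of $\langle u_{n+1}\rangle$ where the walk ends. The numbers of walks to the possible end vertices are $\binom n0,\dots,\binom nn$. Taking the longer element of each coset therefore gives $\sum_j\binom nj^2=\binom{2n}{n}$ double leaves, and so does taking the shorter one.
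\end{proof}

We now name some elements of $\tilde A_w$. Let $U_0$ be the identity diagram with its first strand broken by two dots. For $0<i<n$, let $U_i$ be the following diagram on the strands $i,i+1,i+2$: end the middle strand with a dot, merge the outer two, split them again, and start a new middle strand with a dot. Let $J$ be the identity diagram with $\alpha_{u_{n+1}}/2$ in the rightmost region.

\begin{theorem}\label{soergel}
The assignment $\UU_i\mapsto U_i$, $\JJ\mapsto J$ defines an isomorphism $\ENB_n\cong\tilde A_w$. It maps $\NB_n$ onto $A_w$, which is therefore a subalgebra.
\end{theorem}
\begin{proof}
Clearly $J$ acts on $M_{n+1}$ as $Y_{n+1}$. By \eqref{functor}, the element $U_0$ sends $1$ to $Y_1$ and $Y_1$ to $0$. It is linear in the other variables, so it acts as $Y_1$.

For $i>0$, the element $U_i$ is linear in the variables other than $Y_i$ and $Y_{i+1}$. If $g,g'\in\{1,\alpha\}$ stand in the factors $i$ and $i+1$, then \eqref{functor} and $\alpha_{u_{i+1}}=-\alpha_{u_i}$ give
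\[
U_i(g\otimes g')=\partial_{u_i}(gg')\,(Y_{i+1}-Y_i).
\]
So $U_i$ kills $1$ and $Y_iY_{i+1}$, sends $Y_i$ to $Y_{i+1}-Y_i$, and sends $Y_{i+1}$ to $Y_i-Y_{i+1}$. Thus it acts as $\sigma_i-1$. The first statement now follows from Lemma \ref{leaves} and Corollary \ref{crit} b). It shows that the double leaves are independent, so $\dim A_w=\binom{2n}{n}$.

A double leaf in the definition of $A_w$ is a composite of morphisms of the form $g\otimes\id_{u_{n+1}}$ and of merges and splits of the last two strands. By \eqref{functor}, each of these preserves the span of the tensors whose last factor is $1$. Hence $A_w$ preserves $M_n\subset M_{n+1}$, and by \eqref{ext} it lies in the image of $\NB_n$. The two spaces have the same dimension, so they are equal.
\end{proof}

\begin{remark}
Breaking the $k$th strand by two dots gives an element that acts as $Y_k-Y_{k-1}$, where $Y_0=0$. So $J$ is the sum of these elements, which is the central generator used in \cite{LPR}.
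\end{remark}

\section{The blob algebra}

\subsection{KLR-type presentation for $\B$}
Fix $q\in\F^\times$ such that $q^2$ has finite quantum characteristic $e$, and an integer $m$ with $1<m<e-1$. Put $I_e=\mathbb Z/e\mathbb Z$, and let $s_r$ interchange the entries $r$ and $r+1$ of a sequence.

The KLR algebra $\mathcal R_N$ is generated by orthogonal idempotents $e(\bi)$, $\bi\in I_e^N$, with sum $1$, by elements $y_1,\dots,y_N$ that commute with each other and with the $e(\bi)$, and by $\psi_1,\dots,\psi_{N-1}$. The element $\psi_r$ commutes with $y_k$ for $k\ne r,r+1$ and with $\psi_k$ for $|k-r|>1$. The remaining relations are $\psi_re(\bi)=e(s_r\bi)\psi_r$ and
\begin{align*}
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)&=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\\
\psi_r^2e(\bi)&=\begin{cases}0&\text{if } i_r=i_{r+1},\\ \pm(y_{r+1}-y_r)e(\bi)&\text{if } i_r=i_{r+1}\pm1,\\ e(\bi)&\text{otherwise,}\end{cases}\\
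(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)&=\begin{cases}\pm e(\bi)&\text{if } i_r=i_{r+2}=i_{r+1}\pm1,\\ 0&\text{otherwise.}\end{cases}
\end{align*}
Other common conventions differ from this one by sign changes of the $y_r$ and the $\psi_re(\bi)$. We take the \emph{blob algebra} $\B$ in its graded presentation \cite{PR}, as the quotient of $\mathcal R_N$ by the relations
\begin{equation}\label{blob}
y_1=0,\qquad e(\bi)=0\ \text{ if } i_1\notin\{0,m\},\qquad e(\bi)=0\ \text{ if } i_2=i_1+1.
\end{equation}

A \emph{path} is a sequence $c\in\{0,1\}^N$. It encodes the standard tableau of a one-column bipartition that has $r$ in the first column if $c_r=0$ and in the second if $c_r=1$. The \emph{shape} of $c$ records its numbers of zeros and ones. Suppose that the first $k$ entries of $c$ consist of $a$ zeros and $b$ ones. The residue of the next step is then $-a$ if $c_{k+1}=0$, and $m-b$ if $c_{k+1}=1$. We call $-a,\ m-b\in I_e$ the two \emph{candidates} at time $k$. The residues of the steps form a sequence $\bi^c\in I_e^N$, and directly from the definition
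\begin{equation}\label{res}
i^c_{r+1}=i^c_r-1\ \text{ if } c_r=c_{r+1},\qquad\qquad \bi^{s_rc}=s_r\bi^c\ \text{ if } c_r\ne c_{r+1}.
\end{equation}

We need only the following part of the cellular basis theorem of Plaza and Ryom-Hansen \cite{PR}; see also \cite{LR,Bo} for general fields and higher levels.

\begin{theorem}\label{cell}
The algebra $\B$ has a basis $\{m_{cc'}\}$, indexed by the pairs of paths of equal shape, such that $m_{cc'}=e(\bi^c)m_{cc'}e(\bi^{c'})$.
\end{theorem}

\subsection{Idempotent truncations of $\B$}
Let $\bl=(1^{\lambda_1},1^{\lambda_2})$ with $\lambda_1+\lambda_2=N$. Let $c^\bl$ be the path of shape $\bl$ that starts with $\min(\lambda_1,\lambda_2)$ copies of $0,1$ and is constant afterwards. Write $\bi^\bl$ for its residue sequence, and put
\[
\B(\bl):=e(\bi^\bl)\,\B\,e(\bi^\bl),\qquad P_\bl:=\{c\mid\bi^c=\bi^\bl\}.
\]

The \emph{position} of a path after $a$ zeros and $b$ ones is $b-a$. The positions congruent to $m$ modulo $e$ are the \emph{walls}; they are exactly the positions where the two candidates agree. Away from the walls, the residue of a step therefore determines the step. In particular, if $c^\bl$ meets no wall, then $P_\bl=\{c^\bl\}$ and $\B(\bl)=\F$.

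From now on we assume that $c^\bl$ meets a wall, for the first time at time $h$. Since $0$ and $-1$ are not walls, $c^\bl$ is constant from then on. Write
\[
N-h=ne+\rho,\qquad 0\le\rho<e.
\]
If $\rho=0$, then $\bl$ lies on the $(n+1)$st wall and is called \emph{singular}; we then put $n'=n$. Otherwise $\bl$ lies beyond $n+1$ walls and is called \emph{regular}; we then put $n'=n+1$. Cut $\{h+1,\dots,N\}$ into consecutive intervals $B_1,\dots,B_{n'}$, which we call \emph{bricks}. The first $n$ have length $e$, and in the regular case the last one has length $\rho$. The residues of $\bi^\bl$ along each brick are $i_0,i_0-1,i_0-2,\dots$, with the same $i_0$ for all bricks.

\begin{lemma}\label{cube}
\begin{description}
\item[a)] A path lies in $P_\bl$ if and only if it agrees with $c^\bl$ in the first $h$ steps and is constant on each brick. Recording its value $\varepsilon_j$ on $B_j$ identifies $P_\bl$ with $\{0,1\}^{n'}$.
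\item[b)] The dimension of $\B(\bl)$ is $\binom{2n}{n}$ if $\bl$ is singular, and $2\binom{2n}{n}$ if $\bl$ is regular.
\end{description}
\end{lemma}
\begin{proof}
Build a path with residue sequence $\bi^\bl$ step by step. The first $h$ steps are forced, and at time $h$ both candidates equal $i_0$. Suppose that both equal $i_0$ at the start of a brick. Then its first step is free. After $p$ steps in one column, with $0<p<e$, the candidates are $i_0-p$ for that column and $i_0$ for the other. So the next step must stay in that column. After $e$ steps both candidates are $i_0$ again. This proves a).

Two paths in $P_\bl$ have the same shape exactly when they have the same sum $\varepsilon_1+\dots+\varepsilon_n$ and, in the regular case, the same $\varepsilon_{n+1}$. Here we use $\rho<e$. Now b) follows from Theorem \ref{cell} and $\sum_j\binom nj^2=\binom{2n}{n}$.
\end{proof}

\section{A presentation for $\B(\bl)$}

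It remains to make $\B(\bl)$ act on $M_{n'}$. We start from the polynomial representation of $\mathcal R_N$ \cite[\S2.3]{KL}, \cite[\S3.2]{Ro}, with scalars extended to a polynomial ring $\F[z]$:
\[
\Pol:=\bigoplus_{\bi\in I_e^N}\F[z][y_1,\dots,y_N]\,1_{\bi}.
\]
Here $e(\bi)$ projects onto the summand indexed by $\bi$, the element $y_r$ acts by multiplication, and
\begin{equation}\label{pol}
\psi_r(g\,1_{\bi})=\begin{cases}
\dfrac{s_rg-g}{y_r-y_{r+1}}\,1_{\bi}&\text{if } i_{r+1}=i_r,\\[2mm]
(y_{r+1}-y_r)(s_rg)\,1_{s_r\bi}&\text{if } i_{r+1}=i_r+1,\\
(s_rg)\,1_{s_r\bi}&\text{otherwise.}
\end{cases}
\end{equation}

We evaluate an element $f=\sum f_{\bi}1_{\bi}$ of $\Pol$ at a path $c$ by setting
\[
f(c):=f_{\bi^c}(zc_1,\dots,zc_N)\in\F[z].
\]
Let $\widehat T$ be the $\F[z]$-module of functions on paths obtained in this way, and put $T:=\widehat T/z\widehat T$.

\begin{lemma}\label{module}
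\begin{description}
\item[a)] The action of $\mathcal R_N$ on $\Pol$ descends to $\widehat T$, and makes $T$ a $\B$-module.
\item[b)] We have $e(\bi^\bl)T=M_{n'}$, with $y_re(\bi^\bl)$ acting as $Y_j$ for every $r\in B_j$.
\end{description}
\end{lemma}
\begin{proof}
Fix a path $c$, and put $\bi=\bi^c$ and $d=c_r-c_{r+1}$. Clearly $(e(\bj)f)(c)=\delta_{\bi,\bj}f(c)$ and $(y_rf)(c)=zc_rf(c)$. From \eqref{pol} and \eqref{res} we get
\begin{equation}\label{eval}
(\psi_rf)(c)=\begin{cases}
0&\text{if } d=0,\\
\bigl(f(s_rc)-f(c)\bigr)/(dz)&\text{if } d\ne0 \text{ and } i_{r+1}=i_r,\\
-dz\,f(s_rc)&\text{if } d\ne0 \text{ and } i_{r+1}=i_r-1,\\
f(s_rc)&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, if $d=0$ then $i_{r+1}=i_r-1$, so the $\bi$-component of $\psi_rf$ contains the factor $y_{r+1}-y_r$, which vanishes at $c$. These formulas involve only the values of $f$, so the action descends to $\widehat T$.

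The first two residues of a path are $(0,-1)$, $(0,m)$, $(m,0)$ or $(m,m-1)$. Since $1<m<e-1$, the idempotents in \eqref{blob} act as zero on $\widehat T$. Also $y_1$ acts on $e(\bi)\widehat T$ as $0$ if $i_1=0$, and as $z$ if $i_1=m$. So $y_1$ kills $T$, which proves a).

The space $e(\bi^\bl)\widehat T$ is the $\F[z]$-algebra of functions on $P_\bl=\{0,1\}^{n'}$ generated by the $y_r$. For $r\le h$ the function $y_r$ is the constant $0$ or $z$, and for $r\in B_j$ it is $Y_j:=z\varepsilon_j$. We have $Y_j^2=zY_j$. The squarefree monomials $Y_S$ are linearly independent over $\F[z]$, because $Y_S$ is non-zero at the indicator vector of $S'$ exactly when $S\subseteq S'$. Hence
\[
e(\bi^\bl)\widehat T=\F[z][Y_1,\dots,Y_{n'}]/(Y_j^2-zY_j\mid 1\le j\le n'),
\]
and setting $z=0$ gives b).
\end{proof}

For $1\le j\le n'$ put $\mathcal Y_j^\bl:=y_re(\bi^\bl)$, where $r$ is the first element of $B_j$. For $1\le j<n$, let $a$ be the last element of $B_j$. The \emph{diamond} of \cite{LP} is
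\[
U_j^\bl:=\psi_{[a,a]}\psi_{[a-1,a+1]}\cdots\psi_{[a-e+1,a+e-1]}\cdots\psi_{[a-1,a+1]}\psi_{[a,a]}\,e(\bi^\bl),
\]
where $\psi_{[k,l]}:=\psi_k\psi_{k+2}\cdots\psi_l$. Its $e^2$ factors $\psi_r$ make each strand of $B_j$ cross each strand of $B_{j+1}$ exactly once, and so interchange the two bricks. This preserves $\bi^\bl$, so $U_j^\bl\in\B(\bl)$.

\begin{lemma}\label{diamond}
The element $(-1)^eU_j^\bl$ acts on $e(\bi^\bl)T=M_{n'}$ as $\sigma_j-1$.
\end{lemma}
\begin{proof}
Regard $U_j^\bl$ as an element of $\mathcal R_N$, given by the same product. For $c\in P_\bl$, let $\sigma_jc$ be obtained by interchanging $\varepsilon_j$ and $\varepsilon_{j+1}$. It suffices to prove that, for all $f\in e(\bi^\bl)\Pol$,
\begin{equation}\label{goal}
(U_j^\bl f)(c)=(-1)^e\bigl(f(\sigma_jc)-f(c)\bigr).
\end{equation}
If $\varepsilon_j=\varepsilon_{j+1}$, then $c_a=c_{a+1}$. The leftmost factor of $U_j^\bl$ is $\psi_a$, so both sides vanish by \eqref{eval}.

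Now let $d:=\varepsilon_j-\varepsilon_{j+1}=\pm1$. Expand the left hand side by \eqref{eval}, starting with the leftmost factor. In each term, each factor either interchanges two adjacent entries of the path or leaves the path alone. So we obtain a combination of values $f(c')$, where $c'$ arises from $c$ by rearranging the entries in $B_j\cup B_{j+1}$. Since $f$ vanishes outside $P_\bl$, only $c'=c$ and $c'=\sigma_jc$ contribute.

Reaching $\sigma_jc$ takes $e^2$ interchanges. So only one term ends there, namely the one in which every factor interchanges. In this term the $p$th entry of $B_j$ passes the $p'$th entry of $B_{j+1}$ once, from the left, and by \eqref{res} the two entries carry their residues $i_0-p+1$ and $i_0-p'+1$ with them. By \eqref{eval} this contributes the coefficient
\[
1/(dz)\ \text{ if } p'=p,\qquad -dz\ \text{ if } p'\equiv p+1 \pmod e,\qquad 1\ \text{ otherwise.}
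\]
Each of the first two cases occurs $e$ times, so the product of the coefficients is $(-1)^e$. Therefore
\[
(U_j^\bl f)(c)=(-1)^ef(\sigma_jc)+\gamma f(c),
\]
where $\gamma$ does not depend on $f$.

To find $\gamma$, take $f=1_{\bi^\bl}$. By \eqref{pol}, the action of $U_j^\bl$ on $\Pol$ consists of $e$ divided differences, $e$ multiplications by linear forms, and permutations of the variables. So it preserves degrees, and $U_j^\bl1_{\bi^\bl}$ is a scalar multiple of $1_{\bi^\bl}$. The scalar is zero, since by the first case $U_j^\bl1_{\bi^\bl}$ vanishes at $c^\bl$. Hence $\gamma=-(-1)^e$, which proves \eqref{goal}.
\end{proof}

\begin{theorem}\label{klr}
Consider the assignment $\UU_0\mapsto\mathcal Y_1^\bl$ and $\UU_j\mapsto(-1)^eU_j^\bl$ for $1\le j<n$.
\begin{description}
\item[a)] If $\bl$ is singular, it defines an isomorphism $\NB_n\cong\B(\bl)$.
\item[b)] If $\bl$ is regular, then together with $\JJ\mapsto\mathcal Y_{n+1}^\bl$ it defines an isomorphism $\ENB_n\cong\B(\bl)$.
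\end{description}
\end{theorem}
\begin{proof}
Lemmas \ref{cube}, \ref{module} and \ref{diamond} verify the hypotheses of Corollary \ref{crit}.
\end{proof}

Theorems \ref{diag}, \ref{soergel} and \ref{klr} together prove Theorems \ref{main1} and \ref{main2}. They also make the comparison between the Soergel and KLR sides explicit.

\begin{corollary}
Let $\underline w$ have length $n+1$. If $\bl$ is regular, then $\tilde A_w$ and $\B(\bl)$ act faithfully on $M_{n+1}$ and have the same image. If $\bl$ is singular, the same holds for $A_w$ and $\B(\bl)$ acting on $M_n$.
\end{corollary}
\begin{proof}
All the isomorphisms above intertwine the actions, so the common image is that of $\ENB_n$, respectively $\NB_n$.
\end{proof}

\end{document}
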